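\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BH}{\mathbb H}
\newcommand{\p}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\CU}{\mathcal U}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CT}{\mathcal T}
\newcommand{\ep}{\epsilon}
\newcommand{\tips}{\operatorname{tips}}

\begin{document}
\title{DLA, erosion and the uniform spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an exact formula for the law of planar edge DLA. The probability of a tree is the probability that the uniform spanning tree contains it, times the probability that diffusion limited erosion takes it apart leaf by leaf. We use the formula, and the time reversal behind it, to show that DLA does not fill space once side branching is suppressed. Without side branching, the stationary aggregate on a line has finite arms and mass dimension at most $9/5$, and the aggregate grown from a segment has dimension exactly $5/4$. In every dimension the density is zero as soon as the probability of side branching tends to zero, however slowly. If the arms are also kept straight, the stationary front advances at least like $t^{4/3}$, up to logarithms. For DLA with unrestricted branching we gain only an explicit constant factor in the radius.
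\end{abstract}

\section{Introduction}
In this paper we connect diffusion limited aggregation (DLA) with the uniform spanning tree, and use the connection to bound the density of aggregates from above. Simulations of DLA, from a point or from a line, show a few long arms shielding the space between them. Kesten \cite{K1} proved that the planar cluster of $n$ particles has radius $O(n^{2/3})$. It is not known whether the radius divided by $\sqrt n$ tends to infinity. Dembo and Junge \cite{DJ} recently showed that a positive fraction of the cluster lies outside any fixed compact shape scaled to the same volume, and conjectured that this fraction tends to one. On cylinders, Benjamini and Yadin \cite{BY} obtained a small density when the base mixes rapidly, which excludes the cycle.

Stationary DLA (SDLA) on the upper half plane was constructed in \cite{PYZ}. Mu, Procaccia and Zhang \cite{MPZ} identified it as the bulk limit of edge DLA (EDLA) grown from a long segment. They conjectured that its dimension is $3/2$, by analogy with a stationary Hastings--Levitov process (see \cite{BPT}). We know of no nontrivial upper bound on this dimension.

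We do not settle either conjecture. Our formula holds for EDLA itself, but it gives power laws only when a walker that hits the side of an arm is discarded. In that case the arms still compete for walkers through the true harmonic measure, and the growth rule keeps all symmetries of the lattice.

\subsection{Notations and statement of main results}
We work on one of two graphs, each with a seed $D$:
\begin{itemize}
\item $\BZ^d$ with $d\ge2$, where $D$ is finite, connected and contains $0$;
\item the cylinder $\BH_N=(\BZ/N\BZ)\times\{0,1,2,\dots\}$ with $N\ge3$, where $D$ is the bottom row and we put $d=2$.
\end{itemize}
For a finite set $A\supseteq D$, let $G_A$ be the Green function of the simple random walk $S$ killed on $A$. Put
$$
g_A(y)=\lim_{z\to\infty}c(z)G_A(z,y),\qquad H_A(x)=\sum_{y\sim x}g_A(y),\qquad \Phi_A=\sum_{x\in A}H_A(x).
$$
Here $c(z)=1$ on $\BZ^2$, $c(z)=N/4$ on $\BH_N$, and $c(z)=1/G_\emptyset(z,0)$ when $d\ge3$. The function $g_A$ vanishes on $A$ and is harmonic elsewhere.

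A \emph{walker} is a random walk from infinity, conditioned to hit $A$ if $d\ge3$. It enters $A$ along a given edge $y\to x$ with probability $g_A(y)/\Phi_A$. We have $\Phi_A=4$ on $\BZ^2$ and $\Phi_A=N$ on $\BH_N$. For $d\ge3$, $g_A$ is the escape probability, so $\Phi_A\le 2d|A|$. On $\BH_N$, $g_A(y)$ is the periodic version of the stationary harmonic measure \cite{PZ} of the edge $y\to x$.

A \emph{forest} $T$ is a finite set of directed edges in which no vertex of $D$ has an outgoing edge, every other vertex has exactly one, and following the edges leads to $D$. Its vertex set $V(T)$ includes $D$. A \emph{tip} is a vertex of $V(T)$ with no incoming edge, and $\tips(T)$ is the set of tips outside $D$. Let $\beta(T)$ be the number of all tips minus $|D|$. However $T$ is built, $\beta(T)$ is the number of edges that were attached to a vertex which was not then a tip.

\begin{definition}
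Let $\ep_1,\ep_2,\ldots\in[0,1]$. The \emph{EDLA with branching weights} $(\ep_n)$ starts from the forest $T_0$ with no edges. Given $T_{n-1}$, release walkers one at a time until one is accepted. A walker that enters $V(T_{n-1})$ along $y\to x$ is accepted if $x$ is a tip, and is accepted with probability $\ep_n$ otherwise. The accepted edge is added to form $T_n$.
\end{definition}

The case $\ep\equiv1$ is the EDLA of \cite{MPZ}. When $\ep\equiv0$, each seed vertex carries a single path, which we call its \emph{arm}. On $\BZ^d$ we write $R_n=\max\{\|x\|:x\in V(T_n)\}$.

\begin{definition}
To \emph{erode} a forest, release walkers one at a time. If a walker enters the current forest at a tip outside $D$, delete that tip and its edge. If it enters anywhere else, the erosion fails. Let $Z(T)$ be the probability that $T$ is reduced to $T_0$ without failure.
\end{definition}

This is the diffusion limited erosion of Meakin and Deutch \cite{MD}, required to respect the forest. Let $\CU$ be the uniform spanning forest rooted at $D$, and also at infinity when $d\ge3$, with its edges directed towards the roots. Write $\pi(T)=\p(T\subseteq\CU)$.

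\begin{theorem}\label{thm_formula}
Let $T$ be a forest with $n$ edges.
\begin{enumerate}
\item If $\ep\equiv1$, then
$$
\p(T_n=T)=\frac{\Phi_{V(T)}}{\Phi_D}\,\pi(T)\,Z(T).
$$
\item If $\ep_i\le\ep\le1$ for all $i>m$, then, with $0^0=1$,
$$
\p(T_n=T)\le\frac{\Phi_{V(T)}}{\Phi_D}\,\ep^{(\beta(T)-m)_+}\,\pi(T).
$$
\end{enumerate}
On $\BZ^2$ and on $\BH_N$ the prefactor equals $1$.
\end{theorem}

For unrestricted branching we obtain the following explicit bound. It is a counterpart, for the edge model, of the exclusion of the ball in \cite{DJ}.

\begin{corollary}\label{cor_true}
For EDLA on $\BZ^2$ with $\ep\equiv1$ and $D=\{0\}$, almost surely $R_n\ge\sqrt{8n/(7\pi)}$ for all large $n$.
\end{corollary}

We turn to the stationary setting. On $\BH_N$, let walkers arrive at the times of a Poisson process of rate $N$, and let $F_t$ be the forest at time $t$. Lift the process periodically to the half plane and record the arrival time of each edge in $[0,\infty]$. By compactness these laws have limit points as $N\to\infty$, all invariant under horizontal shifts. We call them \emph{stationary limits}, and we do not need to know whether there is only one.

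\begin{theorem}\label{thm_stationary}
Let $\ep\equiv0$ on $\BH_N$. There is an absolute constant $C$ such that, whenever $t\le N$ and $1\le h\le N$,
$$
\e\big|V(F_t)\cap(\{0\}\times[h,2h))\big|\le Ch^{4/5},\qquad
\p(\text{the arm of $0$ in $F_t$ reaches height }h)\le Ch^{-1/5}.
$$
In every stationary limit, all arms are almost surely finite at time infinity, and the expected number of sites of $[1,h]^2$ that are ever occupied is $O(h^{9/5})$.
\end{theorem}

For finite seeds we get the exact exponent when there is no branching, and zero density when branching is rare.

\begin{theorem}\label{thm_seed}\leavevmode
\begin{enumerate}
\item On $\BZ^2$, let $D=([-N,N]\cap\BZ)\times\{0\}$ with $N$ fixed, and let $\ep\equiv0$. Then $\log R_n/\log n\to4/5$ almost surely.
\item Let $d\ge2$, $K\ge1$ and $\delta>0$. There is $\ep>0$ such that, for any seed and any weights with $\limsup\ep_n<\ep$, almost surely
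$$
\limsup_{n\to\infty}\frac1n\big|V(T_n)\cap[-Kn^{1/d},Kn^{1/d}]^d\big|\le\delta.
$$
In particular, if $\ep_n\to0$, this limit is zero for every $K$, and $R_n/n^{1/d}\to\infty$.
\end{enumerate}
\end{theorem}

Finally, we let the arms on $\BH_N$ grow only upwards: a walker is accepted only if it steps down onto a tip. The aggregate is then a set of columns with heights $h_x(t)$. Let $b(t)$ be the mean height at which a new walker would be absorbed at time $t$. A flat front that kept every walker would have $b(t)\approx t$.

\begin{theorem}\label{thm_straight}
There are absolute constants $c,C>0$ such that for all $t\ge2$ and $N\ge t^2$,
$$
\e h_0(t)\le Ct^{2/3}\log^2t,\qquad \e b(t)\ge\frac{c\,t^{4/3}}{\log^2t}.
$$
\end{theorem}

\begin{notation}
The constants $c$ and $C$ are positive and may change from line to line. Unless we say otherwise, they depend only on $d$.
\end{notation}

\begin{remark}
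With $\ep\equiv0$ and a single seed point, the process is the Laplacian random walk \cite{LEP}. Lawler \cite{La} identified it with loop-erased random walk, and in that case Theorem \ref{thm_formula} is his formula. The exponent $5/4$ is due to Kenyon \cite{Ke}. The new point is that the comparison with the spanning tree survives competition and branching. A different link between DLA and loop-erased walk, special to tree-weighted random maps, is used in \cite{GP}.
\end{remark}

\begin{remark}
The straight model is the needle growth model of the physics literature \cite{Ro,KKMF}, with absorbing sides. A related column model on the complete graph was studied in \cite{ACSS}. We do not expect the exponents in Theorems \ref{thm_stationary} and \ref{thm_straight} to be sharp. The natural guesses are mass dimension $5/4$ in the first, and $b(t)=t^{2+o(1)}$ in the second. The latter is the rate that corresponds to dimension $3/2$.
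\end{remark}

\subsection{The spanning forest bound}
Theorem \ref{thm_formula} is useful because the spanning forest rarely contains many long branches close together. Fix an integer $w\ge1$. A \emph{block} $B$ is a copy of the grid $\{1,\dots,3w\}^d$ inside our graph that does not meet $D$. Its \emph{core} $B^\circ$ is the central cube of side $w$. A finite family of blocks is \emph{admissible} if it splits into $3^d$ classes, each consisting of pairwise disjoint blocks.

\begin{proposition}\label{prop_tree}
There are numbers $p(w)\to0$, with $p(w)\le Cw^{-1/2}$ when $d=2$, such that the following holds. Let $\CB$ be an admissible family, and let $Y_\CB(T)$ be the number of vertices of $T$ in its cores. Then for every finite set $W$,
$$
\sum_{T:\ \tips(T)=W}\pi(T)\exp\Big(\frac{Y_\CB(T)}{(3w)^d}\Big)\le\exp\big(|W|+|\CB|\,p(w)\big).
$$
\end{proposition}

\subsection{Ideas and structure of the proofs}
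In Section \ref{sec_rev} we compare the rate at which a site is added with the rate at which it would then be eroded. The two differ by a Green function factor, and these factors multiply to $\pi(T)$. This gives Theorem \ref{thm_formula} and Corollary \ref{cor_true}. Comparing a path with its reversal in this way is familiar from fluctuation relations in statistical physics \cite{Cr}.

A subforest of $\CU$ is determined by its tips. So an event is no more likely for the aggregate than for the spanning forest, up to the number of ways of choosing the tips. We prove Proposition \ref{prop_tree} in Section \ref{sec_tree}, and in Sections \ref{sec_stat} and \ref{sec_seed} we weigh it against this number. When a fixed fraction of the sites are tips, as in simulations of DLA, the number is too large. This is where the method stops.

In Section \ref{sec_straight} the arms are straight and the spanning tree plays no role. The reversal now bounds the total advantage that the columns gain from their own steps. An energy estimate shows that crowded columns gain a large advantage, so they cannot remain crowded. Two routine lemmas are proved in the Appendix.

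\section{Reversal construction}\label{sec_rev}
Let $y\notin A$. Decomposing at the first visit to $y$ gives
\begin{equation}\label{eq_schur}
G_{A\cup\{y\}}(z,x)=G_A(z,x)-\frac{G_A(z,y)G_A(y,x)}{G_A(y,y)}.
\end{equation}
Multiply by $c(z)$, let $z\to\infty$, and average over the neighbors $x$ of $y$. The average of $g_A$ is $g_A(y)$, and the average of $G_A(y,\cdot)$ is $G_A(y,y)-1$. We obtain
\begin{equation}\label{eq_key}
g_A(y)=\frac{G_A(y,y)}{2d}\,H_{A\cup\{y\}}(y).
\end{equation}
In particular a newly added site can be hit by the next walker, so the process never gets stuck.

A \emph{history} of $T$ is a sequence of forests $T^0\subset\dots\subset T^n=T$, where $T^0=T_0$ and $T^i$ is obtained from $T^{i-1}$ by adding one edge $y_i\to x_i$. Write $A_i=V(T^i)$.

\begin{lemma}\label{lem_pi}
For every history of $T$,
$$
\pi(T)=\prod_{i=1}^n\frac{G_{A_{i-1}}(y_i,y_i)}{2d}.
$$
\end{lemma}
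\begin{proof}
Generate $\CU$ by Wilson's algorithm \cite{Wi,BLPS}, starting the walks from $y_1,y_2,\dots$ in this order. Then $T\subseteq\CU$ if and only if, for each $i$, the $i$th loop-erased walk is the single edge $y_i\to x_i$. Suppose this holds for the first $i-1$ walks. The $i$th walk is then stopped on $A_{i-1}$. Its loop erasure is the required edge exactly when it leaves $y_i$ for the last time along that edge. This has probability $G_{A_{i-1}}(y_i,y_i)/2d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_formula}]
Fix a history. Let $a_i=1$ if $x_i$ is a tip of $T^{i-1}$, and $a_i=\ep_i$ otherwise. Let $\Psi_i$ be the sum of $H_{A_i}(x)$ over all tips $x$ of $T^i$, and put
$$
Q_i=\Psi_{i-1}+\ep_i\big(\Phi_{A_{i-1}}-\Psi_{i-1}\big).
$$
By \eqref{eq_key} and Lemma \ref{lem_pi}, the probability of the history is
\begin{equation}\label{eq_history}
\prod_{i=1}^n\frac{a_i\,g_{A_{i-1}}(y_i)}{Q_i}=\pi(T)\prod_{i=1}^n\frac{a_i\,H_{A_i}(y_i)}{Q_i}.
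\end{equation}

If $\ep\equiv1$, then $a_i=1$ and $Q_i=\Phi_{A_{i-1}}$. So \eqref{eq_history} equals
$$
\frac{\Phi_{A_n}}{\Phi_D}\,\pi(T)\prod_{i=1}^n\frac{H_{A_i}(y_i)}{\Phi_{A_i}}.
$$
The last product is the probability that the erosion deletes $y_n,\dots,y_1$ in this order. Summing over histories proves (1).

For (2), we only need histories of positive probability, and for these every $\Psi_i$ is positive. We have $Q_i\ge\Psi_{i-1}$, $\Psi_0=\Phi_D$ and $\Psi_n\le\Phi_{A_n}$. Exactly $\beta(T)$ edges are attached to non-tips, and at most $m$ of them are among the first $m$ edges. Hence \eqref{eq_history} is at most
$$
\frac{\Phi_{A_n}}{\Phi_D}\,\ep^{(\beta(T)-m)_+}\,\pi(T)\prod_{i=1}^n\frac{H_{A_i}(y_i)}{\Psi_i}.
$$
The last product is the probability of choosing $y_n,\dots,y_1$ when we repeatedly choose a tip with probability proportional to $H$ and delete it. These products sum to at most $1$.
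\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_true}]
For a finite connected set $A\ni0$, let $J(A)$ be the determinant of $G_{\{0\}}$ restricted to $A\setminus\{0\}$. By \eqref{eq_schur}, $J(A)=\prod_iG_{A_{i-1}}(y_i,y_i)$ for every ordering of $A\setminus\{0\}$. Each factor is at least $1$, so $J$ is increasing in $A$.

Let $|A|=n+1$. Given an ordering, let $k_i$ be the number of neighbors of $y_i$ in $A_{i-1}$. The sum of the $k_i$ is the number of edges in $A$, which is at most $2n$. So $\prod_i(k_i/4)\le2^{-n}$ by the inequality of arithmetic and geometric means. Summing \eqref{eq_history} over orderings and choices of parents,
$$
\p(V(T_n)=A)=J(A)\sum_{\text{orderings}}\ \prod_{i=1}^n\frac{k_i}4\cdot\frac{H_{A_i}(y_i)}{\Phi_{A_i}}\le 2^{-n}J(A).
$$

Let $\Lambda$ be the lattice disc of radius $\sqrt{8n/(7\pi)}$, so that $n/|\Lambda|\to7/8$. Let $\mathsf t(\Lambda)$ be its number of spanning trees. By Lemma \ref{lem_pi}, each of them lies in $\CU$ with probability $4^{1-|\Lambda|}J(\Lambda)$, and these events are disjoint. Thus $J(\Lambda)\le4^{|\Lambda|}/\mathsf t(\Lambda)$. By \cite{BP,Ly}, $|\Lambda|^{-1}\log\mathsf t(\Lambda)$ converges to the tree entropy $1.1662\ldots$ of $\BZ^2$. Also $|\Lambda|^{-1}\log\binom{|\Lambda|}{n}\to0.3767\ldots$. Therefore
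$$
\limsup_{n\to\infty}\frac{\log\p(V(T_n)\subseteq\Lambda)}{|\Lambda|}\le0.3768+\log4-1.1662-\tfrac78\log2<-0.009,
$$
and the Borel--Cantelli lemma applies.
\end{proof}

\section{Upper bounds on the long branches of the spanning forest}\label{sec_tree}
We use the following monotonicity, which comes from the negative association theorem of Feder and Mihail \cite{FM} (see \cite[Section 4]{BLPS}).

\begin{lemma}\label{lem_mono}
Let $B$ be a connected subgraph of a finite connected graph. The uniform spanning tree of the whole graph, restricted to the edges of $B$, is stochastically dominated by the uniform spanning tree $\CU_B$ of $B$.
\end{lemma}

For a block $B$ and a set of edges $\omega$, ignoring directions, let $X_B(\omega)$ be the number of $z\in B^\circ$ that are joined to the boundary of $B$ by two paths of $\omega\cap B$ meeting only at $z$. This is an increasing function of $\omega\cap B$, with values in $[0,w^d]$. Define
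$$
p(w)=w^{-d}\,\e X_B(\CU_B).
$$
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem_arms}
We have $p(w)\to0$ as $w\to\infty$. If $d=2$, then $p(w)\le Cw^{-1/2}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop_tree}]
The forest $\CU$ is a local limit of uniform spanning trees of finite graphs in which the roots are glued together. In such a graph, condition on the edges inside some blocks that are disjoint from $B$. This contracts some edges and deletes others, and leaves $B$ as a subgraph. By Lemma \ref{lem_mono} and the bound $e^x\le1+2x$ on $[0,1]$, the conditional expectation of $\exp(w^{-d}X_B)$ is at most $1+2p(w)$. So for pairwise disjoint blocks $B_1,\dots,B_k$,
$$
\e\exp\Big(w^{-d}\sum_{i=1}^kX_{B_i}(\CU)\Big)\le e^{2kp(w)}.
$$
H\"older's inequality over the $3^d$ classes now gives
\begin{equation}\label{eq_exp}
\e\exp\Big((3w)^{-d}\sum_{B\in\CB}X_B(\CU)\Big)\le e^{|\CB|p(w)}.
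\end{equation}

Let $\tips(T)=W$, and let $B$ be a block that contains no point of $W$. If $z\in V(T)\cap B^\circ$, then both the path from $z$ to $D$ and any path from $z$ to a tip descending from it leave $B$. So $z$ is counted by $X_B(T)$. Each point of $W$ lies in at most $3^d$ blocks of $\CB$. Hence, if $T\subseteq\CU$,
$$
Y_\CB(T)\le\sum_{B\in\CB}X_B(\CU)+(3w)^d|W|.
$$
Finally, at most one forest $T\subseteq\CU$ has $\tips(T)=W$, since it must be the union of the branches of $\CU$ starting from $W$. So the events $\{T\subseteq\CU\}$ in the sum are disjoint, and the proposition follows from \eqref{eq_exp}.
\end{proof}

\section{Proof of Theorem \ref{thm_stationary}}\label{sec_stat}
If $F_t=T$, then the discrete chain visits $T$. So $\p(F_t=T)\le\pi(T)$ by Theorem \ref{thm_formula}. Moreover $F_t$ has at most $N$ tips. Write $v(2)$ for the height of a site $v$, and put
$$
L(T)=\sum_{v\in\tips(T)}\log(1+v(2)),\qquad \theta=\frac{\e L(F_t)}N.
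$$
Let $M$ be the maximal height of the arm of $0$ at time $t$. The total length of the arms is at most the number of walkers, so $\e M\le t$. By rotation invariance, $\theta\le\e\log(1+M)<\infty$.

Summing over all finite sets $W$ above the bottom row,
$$
\sum_W\prod_{v\in W}(1+v(2))^{-2}\le\exp\Big(N\sum_{y\ge1}(1+y)^{-2}\Big)\le e^N.
$$
Together with Proposition \ref{prop_tree}, this gives for every admissible family $\CB$
$$
\e\exp\Big(\frac{Y_\CB(F_t)}{9w^2}-2L(F_t)\Big)\le\exp\big(2N+|\CB|p(w)\big).
$$
By Jensen's inequality,
\begin{equation}\label{eq_jensen}
\e Y_\CB(F_t)\le9w^2\big(2N+2\theta N+|\CB|p(w)\big).
\end{equation}

Let $u(h)=\e|V(F_t)\cap(\{0\}\times[h,2h))|$. For $7\le h\le N$, take $w=\lfloor h^{2/5}\rfloor$, so that $3w\le h$. Let $\CB$ consist of the blocks with cores
$$
[3wi,3wi+w)\times[h+jw,h+(j+1)w),\qquad0\le i<\lfloor N/3w\rfloor,\quad0\le j<\lceil h/w\rceil.
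$$
These blocks miss the bottom row, and sorting them by $j$ modulo $3$ shows that $\CB$ is admissible. We have $|\CB|p(w)\le CNhw^{-5/2}\le CN$. The cores cover the heights $[h,2h)$ in at least $N/6$ columns. So \eqref{eq_jensen} and rotation invariance give
\begin{equation}\label{eq_u}
u(h)\le C(1+\theta)h^{4/5}.
\end{equation}
For $h<7$ this is trivial. An arm that reaches height $2h$ has at least $h$ sites at heights in $[h,2h)$, so $\p(M\ge2h)\le u(h)/h$. Therefore
\begin{equation}\label{eq_M}
\p(M\ge h)\le C(1+\theta)h^{-1/5},\qquad1\le h\le N.
\end{equation}

It remains to bound $\theta$. For any integer $k_0\ge1$ we have $\log(1+M)\le k_0+\sum_{k\ge k_0}\mathbf 1_{\{M\ge2^k\}}$. Use \eqref{eq_M} when $2^k\le N$, and Markov's inequality when $2^k>N$. This gives
$$
\theta\le k_0+C(1+\theta)2^{-k_0/5}+2t/N.
$$
Since $t\le N$, a large absolute choice of $k_0$ yields $\theta\le C$. Now \eqref{eq_u} and \eqref{eq_M} are the two claimed estimates.

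Consider a stationary limit. The event that a given site is occupied before time $t$ is open in the product topology. So is the event that the arm of $0$ reaches height $h$ before time $t$. Both estimates therefore pass to the limit, and we may then let $t\to\infty$. Summing the first over dyadic layers gives the bound $O(h^{9/5})$. The second shows that every arm has bounded height.

In the limit each site still has at most one incoming and one outgoing edge, because the contrary event is open and has probability zero for each $N$. So the arms are disjoint. By shift invariance, the expected number of sites of the arm of $0$ at heights $1,\dots,h$ equals the expected number of sites of $\{0\}\times[1,h]$ that belong to some arm. This is at most $h$. Hence every arm is finite.\qed

\section{Proof of Theorem \ref{thm_seed}}\label{sec_seed}
\subsection{No branching}
Let $\CT$ be the uniform spanning tree of $\BZ^2$. It has one end, and its branch from a site $u$ to infinity is an infinite loop-erased random walk. Let $M_r(u)$ be the number of steps this branch takes to leave the ball of radius $r$ about $u$. We need the following consequence of the growth exponent \cite{Ke,Ma} and of the upper and lower tail bounds of Barlow and Masson.

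\begin{lemma}[\cite{BM}]\label{lem_BM}
For every $\delta>0$ there is $c>0$ such that, for all large $r$,
$$
\p\big(r^{5/4-\delta}\le M_r(0)\le r^{5/4+\delta}\big)\ge1-\exp(-r^c).
$$
\end{lemma}

Fix $\delta\in(0,1)$. Let $E_n$ be the event that these bounds on $M_r(u)$ hold for all $u\in[-2n,2n]^2$ and all integers $r\in[n^{1/6},2n]$. Then $\p(E_n^c)\le\exp(-n^{c})$ for large $n$, with $c=c(\delta)$.

Suppose $E_n$ holds. Consider a path of $\CT$ in $[-2n,2n]^2$ with length $\ell\in[\sqrt n,n]$ and diameter $\rho$. Then $cn^{1/4}\le\rho\le n$. The path is the union of initial segments of the branches from its two endpoints. Each segment stays within distance $\rho$ of its starting point, and one of them reaches distance at least $\rho/4$. For large $n$ it follows that
\begin{equation}\label{eq_length}
\lfloor\rho/5\rfloor^{5/4-\delta}\le\ell\le2(\rho+2)^{5/4+\delta}.
\end{equation}

Apart from directions, $\CU$ is the tree $\CT$ conditioned to contain the edges of the segment $D$, with those edges removed. The conditioning event has some probability $c_D>0$. Call a forest with $n$ edges \emph{bad} if one of its arms has length at least $\sqrt n$ and violates \eqref{eq_length}. As in Section \ref{sec_tree}, the events $\{T\subseteq\CU\}$ are disjoint for forests with the same tips. So for each $W$,
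$$
\sum_{T\text{ bad}:\ \tips(T)=W}\pi(T)\le\p(E_n^c)/c_D.
$$
For $n\ge N$, the set $\tips(T_n)$ consists of at most $|D|$ points of $[-2n,2n]^2$. By Theorem \ref{thm_formula},
$$
\p(T_n\text{ is bad})\le(Cn)^{2|D|}c_D^{-1}\exp(-n^c),
$$
which is summable.

So almost surely $T_n$ is not bad for large $n$. Its longest arm has length at least $n/|D|$, and every arm has length at most $n$. By \eqref{eq_length}, all limit points of $\log R_n/\log n$ lie between $(5/4+\delta)^{-1}$ and $(5/4-\delta)^{-1}$. Letting $\delta\to0$ proves part (1).\qed

\subsection{Rare branching}
We need to count the possible sets of tips. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem_count}
On $\BZ^d$, let $n\ge|D|$ and $1\le k\le n$. At most $(Cn/k)^{dk}$ sets of size $k$ are equal to $\tips(T)$ for some forest $T$ with $n$ edges.
\end{lemma}

Fix $w\ge1$ and $\ep\in(0,1)$, and suppose that $\ep_i\le\ep$ for all $i>m$. Let $Y_n$ be the number of vertices of $T_n$ in the box $[-Kn^{1/d},Kn^{1/d}]^d$. Tile $\BZ^d$ by cubes of side $w$. Let $\CB$ consist of the blocks whose cores are tiles meeting the box. This family is admissible, and $|\CB|\le CK^dn/w^d$ for large $n$. Its cores cover all but a bounded number of sites of the box, namely those near $D$.

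Below, $C'$ may depend on everything except $n$. A forest $T$ with $n$ edges and $|\tips(T)|=k$ has $\beta(T)\ge k-|D|$ and $\Phi_{V(T)}/\Phi_D\le C'n$. So Theorem \ref{thm_formula} gives $\p(T_n=T)\le C'n\,\ep^k\pi(T)$. By Proposition \ref{prop_tree} and Lemma \ref{lem_count},
$$
\e\exp\Big(\frac{Y_n}{(3w)^d}\Big)\le C'n\,e^{|\CB|p(w)}\sum_{k=1}^n\Big(\frac{Cn}k\Big)^{dk}(e\ep)^k
\le C'n^2\exp\Big(\frac{CK^dn\,p(w)}{w^d}+Cn\ep^{1/d}\Big),
$$
where we used $(x/k)^k\le e^x$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
$$
\limsup_{n\to\infty}\frac{Y_n}n\le C\big(K^dp(w)+w^d\ep^{1/d}\big).
$$
Choose first $w$ and then $\ep$ so that the right side is at most $\delta$. This proves part (2).\qed

\section{Proof of Theorem \ref{thm_straight}}\label{sec_straight}
Extend the cylinder downwards. For any integer vector $h=(h_x)$, let $A(h)=\{(x,y):y\le h_x\}$, and write $g_h$, $H_h$ and $G_h$ for the corresponding functions. The function $g_h(v)-v(2)$ is bounded, so optional stopping gives
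$$
g_h(v)=v(2)-\e_v\big[S_{\tau_h}(2)\big],
$$
where $\tau_h$ is the hitting time of $A(h)$. Hence the mean absorption height is $b(h)=\lim_{v\to\infty}(v(2)-g_h(v))$.

Column $x$ grows at rate $r_x(h)=g_h(v_x)$, where $v_x=(x,h_x+1)$. Let $e_x$ be the unit vector at $x$, and let $\mathbf 1$ be the vector of ones. Adding $\mathbf 1$ to $h$ shifts $g_h$ up by one step and increases $b$ by one. For $h\le h'$, optional stopping also gives
\begin{equation}\label{eq_diff}
g_h(v)-g_{h'}(v)=\e_v\big[g_h(S_{\tau_{h'}})\big]\ge0,\qquad b(h')-b(h)=\frac1N\sum_{u\in A(h')}g_h(u)H_{h'}(u).
\end{equation}
Define
$$
\kappa_x(h)=\frac1{r_x(h)}\sum_{z\ne x}G_h(v_x,v_z)\,r_z(h),\qquad\gamma_x(h)=\log\frac{r_x(h+e_x)}{r_x(h)}.
$$

\begin{lemma}\label{lem_basic}
For every $h$ and $x$,
$$
\frac N4\le\sum_zr_z^2\le N,\qquad b(h+e_x)-b(h)\ge\frac{r_x^2}N,\qquad\gamma_x\ge c\,\kappa_x.
$$
\end{lemma}
\begin{proof}
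The value of $g_{h+\mathbf 1}$ at the site above $v_x$ is $r_x$. Also $g_{h+\mathbf 1}\le g_{h+e_x}\le g_h$, and $g_h$ is harmonic at $v_x$. Therefore
$$
r_x\le H_{h+\mathbf 1}(v_x)\le H_{h+e_x}(v_x)\le4r_x.
$$
The first two claims follow from \eqref{eq_diff} with $h'=h+\mathbf 1$ and with $h'=h+e_x$.

Let $h^-=h+e_x-\mathbf 1$, in which every column except $x$ is lowered by one. By translation, $r_x(h+e_x)=g_{h^-}(v_x)$. For $z\ne x$, the walk from $v_x$ enters $A(h)$ by stepping down from $v_z$ with probability $G_h(v_x,v_z)/4$. Harmonicity gives $g_{h^-}(z,h_z)\ge g_{h^-}(v_z)/4\ge r_z/4$. So \eqref{eq_diff}, applied to $h^-\le h$, yields
$$
r_x(h+e_x)\ge\big(1+\kappa_x/16\big)r_x(h).
$$
On the other hand $r_x(h+e_x)\le g_h(x,h_x+2)\le4r_x(h)$. Thus $\kappa_x$ is bounded, and $\gamma_x\ge c\,\kappa_x$.
\end{proof}

In particular $\sum_xr_x\le N$, and so $\e h_0(t)\le t$. The next lemma is the reversal for straight arms.

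\begin{lemma}\label{lem_gain}
For all $t\ge2$, we have $\int_0^t\e[r_0\kappa_0]\,ds\le C\log t$.
\end{lemma}
\begin{proof}
Let $\Gamma_t$ be the sum, over all jumps $h\to h+e_x$ up to time $t$, of $\gamma_x(h)$. Consider a trajectory on $[0,t]$ that visits $h^0,\dots,h^n$, with jumps in columns $x_1,\dots,x_n$. Its density is
$$
\prod_{i=1}^nr_{x_i}(h^{i-1})\,\exp\Big(-\int_0^t\sum_xr_x\,ds\Big).
$$
Multiplying by $e^{\Gamma_t}$ replaces each $r_{x_i}(h^{i-1})$ by $r_{x_i}(h^i)$. The result is the density of the reversed trajectory under the Markov chain on integer vectors that jumps from $h$ to $h-e_x$ at rate $r_x(h)$. Hence $\e[e^{\Gamma_t};\,h(t)=h]\le1$ for every $h$, and
$$
\e\Big[e^{\Gamma_t}\prod_x(1+h_x(t))^{-2}\Big]\le\Big(\sum_{j\ge0}(1+j)^{-2}\Big)^N\le e^N.
$$
By Jensen's inequality, $\e\Gamma_t\le N+2N\log(1+t)$. Since $\e\Gamma_t=N\int_0^t\e[r_0\gamma_0]\,ds$, the claim follows from Lemma \ref{lem_basic}.
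\end{proof}

We now show that columns with a small value of $\kappa_x$ carry little of the growth. We use the Beurling estimate \cite{K2}: if a path in $\BZ^2$ joins a neighbor of $v$ to distance $L$ from $v$, then the walk from $v$ reaches distance $L$ without hitting the path with probability at most $CL^{-1/2}$.

\begin{lemma}\label{lem_pack}
If $\delta\le1/16$ and $N\ge\delta^{-3}$, then for every $h$,
$$
\sum_{x:\ \kappa_x\le\delta}r_x\le CN\sqrt\delta\,\log^2(1/\delta).
$$
\end{lemma}
\begin{proof}
We drop the subscript $h$ and write $A=A(h)$. Fix $k>0$. Let $X$ be the set of columns with $\kappa_x\le\delta$ and $k\le r_x<2k$, and let $m=|X|$. By the definition of $\kappa_x$,
\begin{equation}\label{eq_off}
\sum_{x,z\in X,\ x\ne z}G(v_x,v_z)\le2\delta m.
\end{equation}

Put $\lambda=k/\sqrt\delta$ and $U=\{g\ge\lambda\}$. Then $v_x\notin U$ for $x\in X$, and only finitely many sites lie outside $A\cup U$. Let $\varphi(v)$ be the probability that the walk from $v$ hits $U$ before $A$. A walk entering $U$ from outside does so at a site where $g<4\lambda$, because $g$ is harmonic and nonnegative. By optional stopping, $\varphi\le g/\lambda$ everywhere, and
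$$
\sqrt\delta/4\le\varphi(v_x)\le2\sqrt\delta,\qquad x\in X.
$$

Let $\nu_x(u)$ be the probability that the walk from $v_x$ enters $U$ at $u$ before hitting $A$, and let $\nu=\sum_{x\in X}\nu_x$. Write $|\nu|$ for its total mass, so $|\nu|\ge m\sqrt\delta/4$. Consider the positive definite form
$$
\CE(\nu,\nu')=\sum_{u,u'}\nu(u)G(u,u')\nu'(u').
$$
By the strong Markov property and the symmetry of $G$,
\begin{equation}\label{eq_energy}
\CE(\nu_x,\nu_z)=\sum_u\nu_z(u)G(u,v_x)\le G(v_z,v_x).
\end{equation}

\emph{Lower bound.} The function $\varphi$ is bounded and superharmonic off $A$, so $\varphi=G\mu$ for a finitely supported measure $\mu$ on $U$. The mass of $\mu$ is the flux of $\varphi$ into $A$. Since $\varphi\le g/\lambda$, it is at most $N/(4\lambda)$. As $G\mu=1$ on $U$, we have $\CE(\nu,\mu)=|\nu|$ and $\CE(\mu,\mu)=|\mu|$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq_lower}
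\CE(\nu,\nu)\ge\frac{|\nu|^2}{|\mu|}\ge\frac{m^2k\sqrt\delta}{4N}.
\end{equation}

\emph{Diagonal terms.} Let $L=\delta^{-2}$, and split the sum in \eqref{eq_energy} for $z=x$ according to the distance from $u$ to $v_x$.

Suppose this distance is at most $L$. The number $G(u,u)$ is four times the effective resistance from $u$ to $A$. Since $N\ge16L$, we may compare with a square of side $O(L)$ in the cylinder that contains $u$ and the top of column $x$. This gives $G(u,u)\le C\log L$. So $G(u,v_x)\le\varphi(v_x)G(u,u)\le C\sqrt\delta\log L$, and these sites contribute at most $C\delta\log L$.

The remaining sites have $\nu_x$-mass at most $CL^{-1/2}=C\delta$, by the Beurling estimate applied to column $x$. For them $G(u,v_x)\le G(v_x,v_x)\le4$. Thus $\CE(\nu_x,\nu_x)\le C\delta\log(1/\delta)$.

Together with \eqref{eq_off} and \eqref{eq_energy}, this shows $\CE(\nu,\nu)\le Cm\delta\log(1/\delta)$. Comparing with \eqref{eq_lower},
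$$
\sum_{x\in X}r_x\le2mk\le CN\sqrt\delta\log(1/\delta).
$$
Sum this over the $O(\log(1/\delta))$ dyadic classes that cover $[\sqrt\delta,1/\sqrt\delta]$. The columns with $r_x<\sqrt\delta$ contribute at most $N\sqrt\delta$. Those with $r_x>1/\sqrt\delta$ contribute at most $\sqrt\delta\sum_xr_x^2\le N\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_straight}]
For $t\le64$ the first bound follows from $\e h_0(t)\le t$. For $t>64$, take $\delta=t^{-2/3}$. By Lemmas \ref{lem_gain} and \ref{lem_pack} and rotation invariance,
$$
\e h_0(t)=\int_0^t\e r_0\,ds\le Ct\sqrt\delta\log^2(1/\delta)+\frac1\delta\int_0^t\e[r_0\kappa_0]\,ds\le Ct^{2/3}\log^2t.
$$
By Lemma \ref{lem_basic}, $\e b(t)\ge\int_0^t\e r_0^3\,ds$ and $\e r_0^2\ge1/4$. The Cauchy--Schwarz inequality then gives
$$
\frac{t^2}{16}\le\Big(\int_0^t\e r_0^2\,ds\Big)^2\le\int_0^t\e r_0\,ds\int_0^t\e r_0^3\,ds\le\e h_0(t)\,\e b(t),
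$$
which proves the second bound.
\end{proof}

\section{Appendix}
\subsection{Proof of Lemma \ref{lem_arms}}
Let $z\in B^\circ$ and $r\le w$. If $z$ is counted by $X_B$, it has two paths to $\ell^\infty$-distance $r$ that meet only at $z$. This event is increasing, and $B$ contains the cube $z+[-w,w]^d$. By Lemma \ref{lem_mono}, its probability under $\CU_B$ is at most its probability under the uniform spanning tree of that cube. As $w\to\infty$, the latter converges to its probability in the uniform spanning forest of $\BZ^d$. Every tree of that forest has one end \cite{Pe,BLPS}, so this limit tends to zero as $r\to\infty$. Hence $p(w)\to0$.

Let $d=2$. The planar dual of $\CU_B$ is the uniform spanning tree on the faces of $B$, which we root at the outer face. If $z$ is counted by $X_B$, its two paths form a crosscut of $B$. Take an edge of this crosscut at $z$. The two faces beside that edge are separated by the crosscut, so their dual branches meet only at the root.

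For each of the four edges at $z$, run Wilson's algorithm in the dual graph, starting from these two faces. The walk from the second face must travel a distance of at least $w-1$ without hitting the branch of the first. By the Beurling estimate, this has probability at most $Cw^{-1/2}$.\qed

\subsection{Proof of Lemma \ref{lem_count}}
Add a spanning tree of $D$ to $T$, and traverse the resulting tree depth first from $0$. The traversal has at most $2(n+|D|)\le4n$ steps. It lists the $k$ tips outside $D$ in an order $v_1,\dots,v_k$ such that $\sum_i\|v_i-v_{i-1}\|_1\le4n$, where $v_0=0$. So the set of tips is determined by $dk$ integers whose absolute values sum to at most $4n$. The number of such sequences is at most
$$
2^{dk}\binom{4n+dk}{dk}\le\Big(\frac{Cn}k\Big)^{dk}.\qed
$$

\end{document}
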